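\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Edge Density of Flag Weak Pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large flag manifold of dimension $2s-1$ has no more edges than the balanced join of $s$ cycles.
Adamaszek asked whether this holds for all flag weak pseudomanifolds, and whether the same edge density is the maximum in dimension $2s$.
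We show that the answer is negative in every dimension $k\ge4$, by a positive proportion of the edges.
We construct $k$-dimensional examples of edge density $1-1/r-o(1)$, where $r=\min\{k-1,\lfloor(3k+2)/4\rfloor\}$.
This is optimal in dimensions four, five and six, where the maximum densities are $2/3$, $3/4$ and $4/5$.

We also prove that the proposed bound holds in dimension three for large complexes, and in every odd dimension when nonadjacent vertices have comparable numbers of non-neighbours.
\end{abstract}

\section{Introduction}

Tur\'an's theorem bounds the number of edges of a graph in terms of its clique number.
If the cliques form a triangulated manifold, a much stronger bound is expected.
A flag manifold of dimension $2s-1$ has cliques of size $2s$, but its edge density should be at most that of an $s$-partite graph.
More precisely, a flag $(2s-1)$-manifold with $n$ vertices should have at most
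\begin{equation}\label{eq:join}
 \frac{s-1}{2s}\,n^2+n
\end{equation}
edges, which is the number in the join of $s$ cycles of length $n/s$.

For spheres this belongs to the conjectures of Nevo and Petersen~\cite{NP} and of Lutz and Nevo~\cite{LN}.
The three-dimensional case is due to Gal~\cite{Gal}, and Zheng~\cite{Zheng} treated five-dimensional manifolds.
Adamaszek~\cite{Ada} proved~\eqref{eq:join} in every odd dimension for large $n$.
Adamaszek and Hladk\'y~\cite{AH} extended this to all face numbers.

We study how much of this survives without topology.
A \emph{weak pseudomanifold} is a pure simplicial complex in which every face of codimension one lies in exactly two facets.
A complex is \emph{flag} if its faces are the cliques of its graph.
We therefore work with graphs, using the terminology of~\cite{Ada}.

\begin{definition}[Leveled graphs]
A graph is \emph{$k$-leveled} if every maximal clique has $k+1$ vertices and every clique with $k$ vertices has exactly two common neighbours.
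We write $e_k(n)$ for the maximum number of edges of a $k$-leveled graph with $n$ vertices.
\end{definition}

The $k$-leveled graphs are exactly the graphs of $k$-dimensional flag weak pseudomanifolds.
Adamaszek's theorem applies to them under an extra hypothesis, which for manifolds follows from the Dehn--Sommerville relations.

\begin{theorem}[Adamaszek~\cite{Ada}]\label{thm:ada}
Let $s\ge1$ and $C>0$, and let $n$ be sufficiently large.
If a $(2s-1)$-leveled graph with $n$ vertices has at most $Cn^s$ cliques of size $s+1$, then it has at most $\frac{s-1}{2s}n^2+n$ edges.
\end{theorem}

He observed that the hypothesis can fail, and asked whether the conclusion holds without it.

\begin{problem}[{\cite[Problems 4.4 and 4.5]{Ada}}]\label{prob}
\leavevmode
\begin{enumerate}
\item[(a)] Is $e_{2s-1}(n)\le\frac{s-1}{2s}n^2+n$?
\item[(b)] Is $e_{2s}(n)\le\frac{s-1}{2s}n^2+o(n^2)$?
\end{enumerate}
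\end{problem}

Both answers are positive for $s=1$.
For (b), this is a consequence of the Ruzsa--Szemer\'edi theorem~\cite{RS}; see Clark, Entringer, McCanna and Sz\'ekely~\cite{CEMS}.
Seress and Szab\'o~\cite{SS} constructed $2$-leveled graphs with $n^{2-\varepsilon}$ edges.
Joins of these graphs with cycles show that the error term in (b) cannot be much smaller, but they do not improve the leading coefficient.

Our main result improves the leading coefficient in every dimension from four on.
Put
\[
 r_k:=\min\left\{k-1,\ \left\lfloor\frac{3k+2}4\right\rfloor\right\}.
\]

\begin{theorem}\label{thm:main}
For every $k\ge4$, as $n\to\infty$,
\[
 \left(1-\frac1{r_k}-o(1)\right)\frac{n^2}2\le e_k(n)\le\left(1-\frac1{k-1}+o(1)\right)\frac{n^2}2.
\]
In particular,
\[
 e_4(n)=\left(\tfrac13+o(1)\right)n^2,\qquad
 e_5(n)=\left(\tfrac38+o(1)\right)n^2,\qquad
 e_6(n)=\left(\tfrac25+o(1)\right)n^2.
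\]
\end{theorem}

We have $r_{2s-1}\ge s+1$ for $s\ge3$, and $r_{2s}\ge s+1$ for $s\ge2$.
Thus (a) fails for every $s\ge3$, and (b) fails for every $s\ge2$.
In large dimension $k$, our graphs are close to Tur\'an graphs with about $3k/4$ parts, whereas Problem~\ref{prob} allows about $k/2$.

This leaves dimension three, where the answer is positive for large $n$.

\begin{theorem}[Dimension three]\label{thm:three}
For sufficiently large $n$, we have $e_3(n)=\lfloor n^2/4\rfloor+n$.
The extremal graphs are exactly the joins of two $2$-regular triangle-free graphs with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ vertices.
\end{theorem}

The graphs in Theorem~\ref{thm:main} have very uneven degrees.
The next result shows that every counterexample to (a) must be irregular.
For a vertex $v$ of an $n$-vertex graph, put $\delta(v):=n+2-\deg(v)$, which is three more than the number of non-neighbours of $v$.

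\begin{theorem}[Comparable degrees]\label{thm:regular}
Let $k\ge1$, and let $G$ be a $k$-leveled graph with $n$ vertices.
Suppose that $\delta(u)\le\frac32\delta(v)$ whenever $u$ and $v$ are nonadjacent.
Then $\sum_v2/\delta(v)\le k+1$.
In particular, if $k=2s-1$, then $G$ has at most $\frac{s-1}{2s}n^2+n$ edges.
\end{theorem}

We do not determine the maximum density for $k\ge7$, nor $e_3(n)$ for small $n$.
Our examples have disconnected links, so they do not affect the conjectures for manifolds.

\medskip
\noindent\textbf{Proof sketch.}
The lower bound uses $r$ large vertex classes, almost completely joined to one another, and $g=k+1-r$ classes of negligible size.
The small classes have two tasks.
They must complete every clique, and they must make any $k$ vertices of a facet determine the last one.

Alon, Moitra and Sudakov~\cite{AMS} constructed nearly complete graphs on $N$ vertices whose edges split into $N^{1+o(1)}$ induced matchings.
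Their geometric construction is related to work of Fox and Loh~\cite{FL}.
It combines concentration of distances in a high-dimensional box with convexity, in the spirit of Behrend~\cite{Behrend}.
We use the same two ingredients to build an analogue for triangles.
It is a $4$-partite graph in which every triangle lies in exactly one $K_4$, and in which three of the parts contain a nearly complete tripartite graph.

Gowers and Janzer~\cite{GJ} constructed graphs with many cliques in which every smaller clique of a given size has \emph{at most} one extension.
We need \emph{exactly} one, and this cannot be arranged by deleting edges.
We obtain it from the fact that, when four vectors sum to zero, the sum of any two has the same length as the sum of the other two.

The fourth part of this graph is slightly too large to be negligible.
We therefore take a product of many copies and spread their fourth parts over the $g$ small classes, which is possible when $r<3g$.
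A reweighting step then makes the nearly complete portion dominate.
Finally, doubling each vertex turns one extension into two.

\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:leveled} contains the basic operations on leveled graphs and the upper bound in Theorem~\ref{thm:main}.
The $4$-partite graph is constructed in Section~\ref{sec:lattice}, and the lower bound is deduced in Section~\ref{sec:main}.
Theorems~\ref{thm:three} and~\ref{thm:regular} are proved in Section~\ref{sec:exact}.

\section{Leveled graphs}\label{sec:leveled}

The \emph{link} $\lk\sigma$ of a clique $\sigma$ is the subgraph induced on its common neighbours.
We call maximal cliques \emph{facets}.
If $G$ is $k$-leveled and $|\sigma|\le k$, then $\lk\sigma$ is $(k-|\sigma|)$-leveled.
The $1$-leveled graphs are the $2$-regular triangle-free graphs.

The join of a $k$-leveled and an $\ell$-leveled graph is $(k+\ell+1)$-leveled.
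For $k\ge1$, joining a cycle with $k-1$ pairs of nonadjacent vertices therefore gives a $k$-leveled graph of any order $m\ge2k+2$.
Also, for $k\ge1$, a disjoint union of $k$-leveled graphs is $k$-leveled.

We use the removal lemma~\cite{RS,EFR} in the following form: an $n$-vertex graph with $o(n^t)$ copies of $K_t$ can be made $K_t$-free by deleting $o(n^2)$ edges.
Let $\rho(n)$ be the maximum number of edges of a $2$-leveled graph with at most $n$ vertices.
The next lemma is known~\cite{CEMS}.

\begin{lemma}\label{lem:rho}
We have $\rho(n)=o(n^2)$.
\end{lemma}

\begin{proof}
A $2$-leveled graph with $m$ edges has $2m/3=O(n^2)$ triangles, so deleting $o(n^2)$ edges destroys all of them.
Each edge lies in two triangles, so at least $m/3$ edges must be deleted.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
In a $k$-leveled graph, the link of each clique of size $k-2$ is $2$-leveled.
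Hence the number of copies of $K_k$ is at most $n^{k-2}\rho(n)=o(n^k)$.
The bound follows from the removal lemma and Tur\'an's theorem.
\end{proof}

For the lower bound it is easier to work with unique extensions.

\begin{definition}[Tight graphs]
An $\ell$-partite graph with fixed parts is \emph{tight} if every clique is contained in a clique of size $\ell$, and every clique of size $\ell-1$ has exactly one common neighbour.
\end{definition}

Let $H[2]$ be obtained from $H$ by replacing each vertex with two nonadjacent copies.
Copies of distinct vertices are adjacent when the original vertices are.

\begin{lemma}\label{lem:double}
If $H$ is a tight $\ell$-partite graph, then $H[2]$ is $(\ell-1)$-leveled.
\end{lemma}

\begin{proof}
A clique of $H[2]$ projects injectively onto a clique of $H$.
Its common neighbours are the copies of the common neighbours of that projection.
Both required properties follow.
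\end{proof}

\section{A lattice construction}\label{sec:lattice}

In this section, asymptotic notation refers to $D\to\infty$, and $|x|$ denotes the Euclidean norm of a vector $x$.

\begin{proposition}\label{prop:gadget}
For every large integer $D$ there are finite sets $B\subseteq X$ and a tight $4$-partite graph $T$ with parts $X_1,X_2,X_3,W$, where each $X_i$ is a copy of $X$, such that the following hold with $N:=|B|$.
\begin{enumerate}
\item[(i)] $\log N=(\frac14+o(1))D\log D$.
\item[(ii)] $|X|,|W|\le N^{1+o(1)}$.
\item[(iii)] For $i\ne j$, all but $o(N^2)$ pairs in $B\times B$ are edges between $X_i$ and $X_j$.
\end{enumerate}
\end{proposition}

We shall need to count lattice points in a ball.
For $t\ge1$,
\begin{equation}\label{eq:ball}
 \#\{x\in\Z^D:|x|^2\le tD\}
 \le e^D\Bigl(\sum_{m\in\Z}e^{-m^2/t}\Bigr)^D
 \le e^D\bigl(1+\sqrt{\pi t}\bigr)^D
 \le\bigl(8\sqrt t\bigr)^D.
\end{equation}
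Put
\[
 q:=\lfloor D^{1/4}\rfloor,\qquad Q:=\{1,\dots,q\}^D,\qquad \tau:=D\log D.
\]
Let $\mu$ be the mean of $|x+y|^2$ for independent uniform $x,y\in Q$, and set $I:=[\mu-\tau,\mu+\tau]$.
Call a triple $(x_1,x_2,x_3)\in(\Z^D)^3$ \emph{good} if
\[
 |x_1+x_2|^2,\quad |x_1+x_3|^2,\quad |x_2+x_3|^2\in I.
\]
The entries of a good triple need not lie in $Q$.
Let $X$ be the set of vectors that occur in a good triple, and put $B:=X\cap Q$.

\begin{lemma}\label{lem:good}
All but $o(q^{3D})$ triples in $Q^3$ are good.
In every good triple, each of $x_1,x_2,x_3$ and $x_1+x_2+x_3$ has squared norm at most $12q^2D$.
\end{lemma}

\begin{proof}
For independent uniform $x,y\in Q$, the quantity $|x+y|^2$ is a sum of $D$ independent terms in $[0,4q^2]$.
Its variance is at most $16q^4D\le16D^2$.
By Chebyshev's inequality it lies outside $I$ with probability at most $16/\log^2D$, which proves the first assertion.

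For large $D$ we have $\mu+\tau\le5q^2D$.
Each of the four listed vectors is half of a signed sum of $x_1+x_2$, $x_1+x_3$ and $x_2+x_3$.
Its squared norm is therefore at most $\frac94\cdot5q^2D\le12q^2D$.
\end{proof}

\begin{lemma}\label{lem:hash}
There are a prime $P=e^{O(D\log\log D)}$ and a homomorphism $\chi:\Z^D\to\Z/P\Z$ such that $\chi(e)\ne0$ whenever $0<|e|^2\le6\tau$.
\end{lemma}

\begin{proof}
Let $E$ be the set of these vectors $e$, and choose a prime $P$ with $|E|<P\le2|E|$.
The bound on $P$ follows from~\eqref{eq:ball} with $t=6\log D$.

The set $E$ contains the first $\lfloor\sqrt{6\tau}\rfloor$ multiples of a coordinate vector.
So every coordinate of a vector in $E$ has absolute value less than $P$, and no vector of $E$ vanishes modulo $P$.
A uniformly random homomorphism sends each $e\in E$ to zero with probability $1/P$.
The union bound gives the required $\chi$.
\end{proof}

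We now define $T$.
The \emph{label} of a good triple $(x_1,x_2,x_3)$, with sum $s=x_1+x_2+x_3$, is
\[
 \bigl(s;\ \ip s{x_1},\ip s{x_2},\ip s{x_3};\ \chi(x_1),\chi(x_2),\chi(x_3)\bigr).
\]
Let $W$ be the set of labels.
A \emph{block} consists of the vertices $x_i\in X_i$ of a good triple together with its label.
Two vertices are adjacent in $T$ if they lie in a common block.

Every label $w=(s;a_1,a_2,a_3;c_1,c_2,c_3)$ satisfies
\begin{equation}\label{eq:label}
 a_1+a_2+a_3=|s|^2,\qquad c_1+c_2+c_3=\chi(s).
\end{equation}
If $x_i\in X_i$ and $x_j\in X_j$ are adjacent, then
\begin{equation}\label{eq:XX}
 |x_i+x_j|^2\in I.
\end{equation}
If $x_i\in X_i$ is adjacent to $w$, then
\begin{equation}\label{eq:XW}
 \ip s{x_i}=a_i,\qquad \chi(x_i)=c_i,\qquad |s-x_i|^2\in I.
\end{equation}
The last condition holds because $s-x_i$ is the sum of the other two vectors in a block containing $x_i$ and $w$.

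\begin{lemma}\label{lem:extend}
Every triangle of $T$ lies in a block.
\end{lemma}

\begin{proof}
A triangle that avoids $W$ is a good triple by~\eqref{eq:XX}.
By symmetry, it remains to consider a triangle $x_2x_3w$ with $w=(s;a_1,a_2,a_3;c_1,c_2,c_3)$.
Put $x_1:=s-x_2-x_3$.
Then
\[
 x_1+x_2=s-x_3,\qquad x_1+x_3=s-x_2,
\]
so $(x_1,x_2,x_3)$ is good by~\eqref{eq:XX} and~\eqref{eq:XW}.
Its sum is $s$.
By~\eqref{eq:label} and~\eqref{eq:XW},
\[
 \ip s{x_1}=|s|^2-a_2-a_3=a_1,\qquad \chi(x_1)=\chi(s)-c_2-c_3=c_1.
\]
Hence its label is $w$.
\end{proof}

\begin{lemma}\label{lem:unique}
Every copy of $K_4$ in $T$ is a block.
\end{lemma}

\begin{proof}
Let the vertices be $x_1,x_2,x_3$ and $w=(s;a_1,a_2,a_3;c_1,c_2,c_3)$, and put $\sigma:=x_1+x_2+x_3$.
By~\eqref{eq:label} and~\eqref{eq:XW}, we have $\ip s\sigma=|s|^2$ and $\chi(\sigma)=\chi(s)$.
Expanding the squares gives
\[
 \sum_{i=1}^3|\sigma-x_i|^2=|\sigma|^2+\sum_{i=1}^3|x_i|^2,
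 \qquad
 \sum_{i=1}^3|s-x_i|^2=|s|^2+\sum_{i=1}^3|x_i|^2.
\]
By~\eqref{eq:XX} and~\eqref{eq:XW}, all six terms on the left-hand sides lie in $I$, an interval of length $2\tau$.
Therefore
\[
 |\sigma-s|^2=|\sigma|^2-|s|^2=\sum_{i=1}^3\bigl(|\sigma-x_i|^2-|s-x_i|^2\bigr)\le6\tau.
\]
Since $\chi(\sigma-s)=0$, Lemma~\ref{lem:hash} gives $\sigma=s$.
The triple is good by~\eqref{eq:XX}, and its label is $w$ by~\eqref{eq:XW}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
Every vertex and every edge lies in a block by construction, and every triangle does so by Lemma~\ref{lem:extend}.
A block is determined by any three of its vertices, since the label records the sum.
Together with Lemma~\ref{lem:unique}, this shows that $T$ is tight.

By Lemma~\ref{lem:good}, we have $N=(1-o(1))q^D$, and all but $o(q^{2D})$ pairs in $Q^2$ extend to a good triple.
This proves (i) and (iii).
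The norm bound in that lemma and~\eqref{eq:ball} give
\[
 |X|\le(28q)^D,\qquad |W|\le(28q)^D(24q^2D+1)^3P^3.
\]
Both bounds are $q^De^{o(D\log D)}=N^{1+o(1)}$, which proves (ii).
\end{proof}

By Lemma~\ref{lem:double}, the graph $T[2]$ is $3$-leveled.
If it has $n$ vertices, then it has $n^{3-o(1)}$ triangles.
So the hypothesis of Theorem~\ref{thm:ada} can fail already in dimension three, and that theorem does not imply Theorem~\ref{thm:three}.

\section{Dense pseudomanifolds}\label{sec:main}

We now prove the lower bound.
There are three steps: a product, a reweighting, and the choice of parameters.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $r:=r_k$ and $g:=k+1-r$.
The definition of $r_k$ gives
\begin{equation}\label{eq:rg}
 r\ge3,\qquad g\ge2,\qquad r\le3g-1.
\end{equation}
Let $T$, $B$ and $N$ be as in Proposition~\ref{prop:gadget}, and put
\[
 L:=N^{3g},\qquad \gamma:=\frac1{3gr}.
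\]

\medskip
\noindent\emph{Step 1: the product.}
We define a graph $H$ with $r+g$ parts, namely $Y_a$ for $a\in\Z/r\Z$ and $Z_b$ for $1\le b\le g$.
For each pair $(a,b)$ take a copy $T_{a,b}$ of $T$.
Assign its parts $X_1,X_2,X_3,W$ to $Y_a,Y_{a+1},Y_{a+2},Z_b$, respectively.
These four parts of $H$ are distinct because $r\ge3$.

Each part of $H$ is the Cartesian product of the sets assigned to it.
Thus
\[
 Y_a=X^{3g},\qquad Z_b=W^r,
\]
and a vertex has one coordinate for each copy of $T$ assigned to its part.
Two vertices in different parts are adjacent if their coordinates are adjacent in every copy of $T$ in which both have a coordinate.

We claim that $H$ is tight.
In each $T_{a,b}$, the coordinates of a clique of $H$ form a clique, possibly empty.
Extend each of these to a $K_4$.
The new coordinates define one vertex in every missing part, and the result is a clique of size $r+g$.
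If only one part was missing, then three coordinates were already present in every copy of $T$ assigned to that part.
All coordinates of the new vertex are then forced, which proves the claim.

Call $Y_a^0:=B^{3g}$ the \emph{core} of $Y_a$.
It has $L$ vertices.
Adjacency imposes a bounded number of conditions on the coordinates.
So Proposition~\ref{prop:gadget}(iii) shows that, for $a\ne a'$, all but $o(L^2)$ pairs in $Y_a^0\times Y_{a'}^0$ are edges.
By Proposition~\ref{prop:gadget}(ii) and~\eqref{eq:rg},
\begin{equation}\label{eq:sizes}
 |Y_a|\le L^{1+o(1)},\qquad |Z_b|\le L^{r/(3g)+o(1)}\le L^{1-r\gamma+o(1)}.
\end{equation}

\medskip
\noindent\emph{Step 2: reweighting.}
The cores may be a small fraction of the parts $Y_a$, so we enlarge them.
Let $M$ be a positive integer, and write $[M]=\{1,\dots,M\}$.
Define a graph $H'$ on the following copies of the vertices of $H$.
\begin{itemize}
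\item A core vertex $y\in Y_a^0$ has copies $(y,m)$ for $m\in[M]$.
\item A vertex of $Y_a\setminus Y_a^0$ has a single copy.
\item A vertex $z\in Z_b$ has copies $(z,\xi)$ for $\xi\in[M]^{\Z/r\Z}$.
\end{itemize}
Copies are adjacent when the original vertices are, with two further requirements.
The copies $(z,\xi)$ and $(z',\xi')$ must satisfy $\xi=\xi'$.
The copies $(y,m)$ and $(z,\xi)$, with $y\in Y_a^0$, must satisfy $m=\xi_a$.

For fixed $\xi$, say that a vertex of $H'$ \emph{agrees with $\xi$} if it is a non-core vertex of some $Y_a$, or has the form $(y,\xi_a)$ with $y\in Y_a^0$, or has the form $(z,\xi)$.
The vertices that agree with $\xi$ induce a copy of $H$.
Every clique of $H'$ agrees with some $\xi$, because it contains at most one copy from each $Y_a$.
It therefore extends to a clique of size $r+g$.

Since $g\ge2$, a clique of size $r+g-1$ contains a vertex $(z,\xi)$.
This vertex and all its neighbours agree with $\xi$.
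So the clique and its common neighbours lie in one induced copy of $H$, and there is exactly one common neighbour.
Thus $H'$ is tight, and $H'[2]$ is $k$-leveled by Lemma~\ref{lem:double}.

\medskip
\noindent\emph{Step 3: conclusion.}
Let $n$ be large.
By Proposition~\ref{prop:gadget}(i), consecutive values of $D$ give values of $\log L$ whose ratio tends to one.
We can therefore choose $D=D(n)$ so that $n=L^{1+\gamma+o(1)}$.
Put
\[
 M:=\left\lfloor\left(1-\frac1{\log n}\right)\frac n{2rL}\right\rfloor=L^{\gamma+o(1)}.
\]
The graph $H'[2]$ has $2rLM$ copies of core vertices.
By~\eqref{eq:sizes}, the number of its other vertices is at most
\[
 2rL^{1+o(1)}+2gL^{1-r\gamma+o(1)}M^r=L^{1+o(1)}=o(n/\log n).
\]
Hence $H'[2]$ has $n-(1+o(1))n/\log n$ vertices.
Its disjoint union with a $k$-leveled graph of suitable order is $k$-leveled and has exactly $n$ vertices.

The copies of the cores form $r$ classes, each of size $2LM=(1-o(1))n/r$.
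The edge density between any two classes is $1-o(1)$.
It follows that
\[
 e_k(n)\ge(1-o(1))\binom r2\frac{n^2}{r^2}=\left(1-\frac1r-o(1)\right)\frac{n^2}2.
\]
Finally, $r_k=k-1$ for $k\in\{4,5,6\}$, so the two bounds agree in these dimensions.
\end{proof}

\section{Exact bounds}\label{sec:exact}

The proof of Theorem~\ref{thm:three} uses the stability method, as do~\cite{Ada,AH}.
The additional point is that the number of exceptional vertices need not be bounded.
We control their contribution with Lemma~\ref{lem:rho}.

We use the following consequence of the removal lemma and the Erd\H os--Simonovits stability theorem~\cite{Sim}.
If an $n$-vertex graph has at least $n^2/4$ edges and $o(n^3)$ triangles, then its vertices can be split into sets $V_1,V_2$ of size $n/2+o(n)$ with only $o(n^2)$ nonadjacent pairs between them.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The joins in the statement are $3$-leveled and have $\lfloor n^2/4\rfloor+n$ edges.
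Conversely, let $G$ be $3$-leveled with $n$ vertices and at least this many edges, where $n\to\infty$.
Each vertex link has at most $\rho(n)$ edges, so $G$ has $o(n^3)$ triangles.
Take $V_1,V_2$ as above.

For every vertex $v$, counting edges in its link gives
\[
 \deg(v,V_1)\deg(v,V_2)\le\rho(n)+o(n^2)=o(n^2).
\]
So $\min_i\deg(v,V_i)=o(n)$, uniformly in $v$.
Define
\[
 A_i:=\{v:\deg(v,V_{3-i})\ge0.49n\},\qquad Z:=V(G)\setminus(A_1\cup A_2),\qquad z:=|Z|.
\]
The sets $A_1,A_2$ are disjoint, and all but $o(n)$ vertices of $V_i$ lie in $A_i$.
Thus $|A_i\triangle V_i|=o(n)$ and $z=o(n)$.
Each vertex of $Z$ has degree at most $(0.49+o(1))n$.
Each vertex of $A_i$ has at most $0.02n$ non-neighbours in $A_{3-i}$.
In particular, $G[A_i]$ is triangle-free, since a triangle in it would have more than two common neighbours.

We claim that, for each $i$,
\begin{equation}\label{eq:dichotomy}
 G[A_i]\text{ has maximum degree at most }2,\qquad\text{or}\qquad e(G[A_i])\le\frac{4z\rho(n)}n.
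\end{equation}
By symmetry, take $i=1$.

Suppose first that $G[A_2]$ has a matching with more than $0.08n$ edges.
If some $v\in A_1$ has three neighbours $u_1,u_2,u_3\in A_1$, then some edge $xy$ of this matching is completely joined to $v,u_1,u_2,u_3$.
The triangle $vxy$ then has three common neighbours, a contradiction.
So the first alternative holds.

Otherwise $G[A_2]$ has a vertex cover $C$ with $|C|\le0.16n$.
Let $uv$ be an edge of $G[A_1]$.
Its link is $2$-regular, avoids $A_1$, and contains at least $0.3n-o(n)$ vertices of the independent set $A_2\setminus C$.
These vertices meet at least $0.6n-o(n)$ edges of the link, of which at most $2|C|\le0.32n$ end in $C$.
Hence at least $n/4$ of them end in $Z$.
Each of these gives a facet that meets $Z$ and whose intersection with $A_1$ is $\{u,v\}$.
On the other hand, a vertex $w$ lies in $\frac23e(\lk w)\le\rho(n)$ facets.
Therefore $e(G[A_1])\,n/4\le z\rho(n)$, which proves~\eqref{eq:dichotomy}.

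In either case $e(G[A_i])\le|A_i|+o(n)z$.
Consequently
\[
 e(G)\le\frac{(n-z)^2}4+n+(0.49+o(1))nz\le\frac{n^2}4+n-(0.01-o(1))nz.
\]
This forces $z=0$.
Now~\eqref{eq:dichotomy} shows that both graphs $G[A_i]$ have maximum degree at most two, so
\[
 e(G)\le|A_1||A_2|+n\le\lfloor n^2/4\rfloor+n.
\]
Equality must hold throughout.
Thus the two parts are balanced and completely joined, and each induces a $2$-regular triangle-free graph.
\end{proof}

For the last theorem we classify vertices by their number of non-neighbours in a facet.
Fajtlowicz~\cite{Faj} used such a count to bound the independence number.
Here we use the weights $1/\delta(v)$ and average over all facets.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Put $f(v):=1/\delta(v)$ and $f(S):=\sum_{v\in S}f(v)$.
Let $\mathcal F$ be the set of facets, and put $\Phi:=\sum_{F\in\mathcal F}f(F)$.
For $F\in\mathcal F$ and $u\notin F$, let $S(F,u)$ be the set of non-neighbours of $u$ in $F$.
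This set is nonempty because $F$ is a maximal clique.
Since $\delta(v)-3$ is the number of non-neighbours of $v$,
\begin{equation}\label{eq:count}
 (k+1)|\mathcal F|=\sum_{F\in\mathcal F}\sum_{v\in F}\delta(v)f(v)
 =3\Phi+\sum_{F\in\mathcal F}\sum_{u\notin F}f(S(F,u)).
\end{equation}
Let $\mathcal P_j$ be the set of pairs $(F,u)$ with $|S(F,u)|=j$.

For each $v\in F$ there is exactly one $u$ with $S(F,u)=\{v\}$, namely the second common neighbour of $F\setminus\{v\}$.
Exchanging $u$ and $v$ defines an involution on $\mathcal P_1$.
Hence
\begin{equation}\label{eq:one}
 \sum_{\mathcal P_1}f(S(F,u))=\sum_{\mathcal P_1}f(u)=\Phi.
\end{equation}

Next, group the pairs in $\mathcal P_2$ according to the clique $\sigma=F\setminus S(F,u)$.
Its link is a $2$-regular triangle-free graph, say with $m$ vertices.
A pair in this group corresponds to an edge and a vertex of the link at distance at least two from each other.
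Every edge occurs in exactly $m-4$ such pairs, and so does every vertex.
So both $f(S(F,u))$ and $2f(u)$ sum to $2(m-4)f(V(\lk\sigma))$ over the group.
Thus
\begin{equation}\label{eq:two}
 \sum_{\mathcal P_2}f(S(F,u))=2\sum_{\mathcal P_2}f(u).
\end{equation}

Finally, the hypothesis gives $f(v)\ge\frac23f(u)$ for every $v\in S(F,u)$.
So $f(S(F,u))\ge2f(u)$ whenever $|S(F,u)|\ge3$.
Combining this with~\eqref{eq:count}, \eqref{eq:one} and~\eqref{eq:two} yields
\[
 (k+1)|\mathcal F|
 \ge4\Phi+2\sum_{j\ge2}\sum_{\mathcal P_j}f(u)
 =2\Phi+2\sum_{j\ge1}\sum_{\mathcal P_j}f(u)
 =2|\mathcal F|\,f(V(G)).
\]
This is the first assertion.
By the Cauchy--Schwarz inequality,
\[
 n(n+2)-2e(G)=\sum_v\delta(v)\ge\frac{n^2}{f(V(G))}\ge\frac{2n^2}{k+1}.
\]
For $k=2s-1$ this rearranges to $e(G)\le\frac{s-1}{2s}n^2+n$.
\end{proof}

\end{document}
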